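\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\title[Special curves of every length]{Special curves of every length in Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
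Each component of the reduced Khovanov multicurve of a Conway tangle is known to be either rational or special. We show that over any field of characteristic other than two, every special curve occurs.
\end{abstract}

\maketitle

\section{Introduction}

Kotelskiy, Watson, and Zibrowius \cite{KWZcurves} encode the reduced Khovanov complex of a Conway tangle $T$ over a field $k$ as a collection $\Khr(T;k)$ of immersed curves in the four-punctured sphere. By lifting this complex to a filtered matrix factorization, a structure also studied by Ballinger \cite{Ballinger}, they proved in \cite{KWZmutation} that each component is either a rational curve $\br_n(p/q)$ or a special curve $\bs_{2\ell}(p/q)$. Here $p/q$ is the slope of the curve, and the subscript is its length. This classification is the main ingredient in their proof that the reduced Khovanov homology of a knot over a field is unchanged by mutation.

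The classification leaves the other half of the geography problem: which of the listed curves come from tangles? Over $\F_2$, some special curves are expected to be missing. For the tangles associated to strongly invertible knots, a conjecture of Watson \cite{Watson}, as refined in \cite{KWZstrong}, predicts lengths divisible by four. We show that in every other characteristic no special curve is missing.

\begin{theorem}\label{main}
For every $\ell \ge 1$ and every $p/q \in \Q \cup \{\infty\}$, there is a Conway tangle $T$ without closed components such that $\Khr(T;k)$ has a component $\bs_{2\ell}(p/q)$ for every field $k$ of characteristic other than two.
\end{theorem}

The tangles are built by iterating a single operation $\tau_m$, shown in Figure~\ref{taufig}. It inserts a tangle into a partially closed four-strand braid with $2m+1$ half twists. When $m$ is large, this lengthens special curves by the smallest possible amount.

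\begin{theorem}\label{raise}
For every $\ell \ge 1$ there is an integer $m(\ell)$ with the following property. If $\operatorname{char} k \ne 2$ and $\Khr(T;k)$ has a component $\bs_{2\ell}(0)$, then $\Khr(\tau_m(T);k)$ has a component $\bs_{2\ell+2}(0)$ for all $m \ge m(\ell)$.
\end{theorem}

The induction starts from a two-strand cable of a $(2,2m+1)$ torus knot. Lewark and Zibrowius \cite{LZ} found by computer that the curves of two-strand cables can depend on the characteristic, and we claim no novelty for the existence of individual short examples. What is new in Theorem~\ref{main} is that all lengths occur, including infinitely many that are not divisible by four.

To detect special curves, we close a tangle with the two-strand Cooper--Krushkal projector \cite{CK}. The periodicity map of the projector, studied by Hogancamp \cite{Hogancamp}, makes the resulting homology a $k[u]$-module, and $\bs_{2\ell}(0)$ corresponds to torsion of order $u^\ell$. By work of Rozansky \cite{Rozansky} and Willis \cite{Willis}, the top homological degrees of this module for $\tau_m(T)$ are given by Hochschild homology. (Kegel \cite{Kegel} recently used the same end of the complex of a full twist to construct integral torsion.) We do not compute this Hochschild homology. It is enough to find one class $\zeta$ that survives inverting $u$ and satisfies
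\begin{equation}\label{introrelation}
u^2 \zeta = 2u_0u\,\zeta,
\end{equation}
where $u_0$ is the periodicity map belonging to the inner tangle. Setting $u_0^\ell = 0$ then kills $u^{\ell+1}\zeta$, and we show that it does not kill $u^\ell\zeta$. The coefficient $2$ appears because a half twist reverses the sign of the periodicity map.

These results concern special curves only. We do not determine which rational curves occur, and the question of whether unreduced Khovanov homology of knots over $\Q$ is mutation invariant is not decided here.

\section{Preliminaries on Conway tangles}

From now on $k$ is a field of characteristic other than two. Complexes of tangles are taken in Bar-Natan's category of dotted cobordisms over $k$ in which two dots on one component give zero \cite[Section 11.2]{BarNatan}. A circle therefore contributes $k[X]/(X^2)$. A saddle has quantum degree $-1$, a dot has quantum degree $-2$, and differentials have bidegree $(h,q) = (1,0)$. We put $\delta = h - q/2$, so that every differential raises $\delta$ by one. Overall grading shifts are usually omitted.

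Let $I$ and $E$ be the Conway tangles consisting of two vertical arcs and two horizontal arcs, respectively. Write $Y \cdot Z$ for $Y$ stacked on top of $Z$, and $Y + Z$ for $Y$ joined to the left of $Z$. Thus $I$ is the unit for the first operation and $E$ is the unit for the second. The complex $\Hom(I,Y)$ is the Khovanov complex of the braid closure of $Y$. The northwest end of a Conway tangle is marked, and $X_*$ denotes a dot at that end.

\subsection{The two-strand projector}

Let $X_t$ and $X_b$ be the dots on the top and bottom arcs of $E$, and let $S$ denote either saddle between $I$ and $E$. The projector is the complex
\begin{equation*}
P = \left[\; \cdots \xrightarrow{X_b - X_t} E \xrightarrow{X_b + X_t} E \xrightarrow{X_b - X_t} E \xrightarrow{\;S\;} I \;\right].
\end{equation*}
Its terms are $P_0 = I$ and $P_j = q^{1-2j}E$ for $j \ge 1$, with $P_j$ in homological degree $-j$. Let $u: P \to P$ be the saddle $P_0 \to P_2$ together with the identity $P_j \to P_{j+2}$ for $j \ge 1$. This is a chain map of bidegree $(-2,-4)$, so it preserves $\delta$.

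In a closed diagram built from several copies of $P$, let $[i,j,\dots]$ be the element in the summand given by $P_i, P_j, \dots$ in which every circle is labeled $1$. Differentials on such diagrams follow the Koszul sign rule.

\begin{lemma}\label{projector}
The complexes $P \cdot E$ and $E \cdot P$ are contractible, both inclusions $P \to P \cdot P$ are homotopy equivalences, and the endomorphisms $u \cdot 1$ and $1 \cdot u$ of $P \cdot P$ are homotopic.
\end{lemma}
\begin{proof}
The first two statements are in \cite{CK}. They imply that an endomorphism of $P \cdot P$ is determined up to homotopy by its restriction to $I = P_0 \cdot P_0$; see \cite{Hogancamp}. The restrictions of $u \cdot 1$ and $1 \cdot u$ are the cycles $[2,0]$ and $[0,2]$ in $\Hom(I,P \cdot P)$. The closure of $E \cdot E$ has two circles, each made of the top arc of one factor and the bottom arc of the other. The two maps $X_b - X_t$ are therefore negatives of each other, and
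\begin{equation}\label{twofactor}
d\big([2,1] - [1,2]\big) = [2,0] - [0,2]. \qedhere
\end{equation}
\end{proof}

Cancelling the identity components in the cone of $u^\ell: P \to P$ leaves the finite complex
\begin{equation}\label{Cl}
C_\ell = \left[\; I \xrightarrow{S} E \xrightarrow{X_b - X_t} E \xrightarrow{X_b + X_t} \cdots \xrightarrow{X_b - X_t} E \xrightarrow{S} I \;\right],
\end{equation}
which has $2\ell$ copies of $E$ and ends in homological degree $0$.

\begin{defn}
For a complex $Y$ of Conway tangles, $M(Y)$ is the homology of $\Hom(I, Y \cdot P)/X_*$, with the $k[u]$-module structure coming from $P$.
\end{defn}

\begin{lemma}\label{basicmodules}
The module $M(E)$ is zero, $M(I)$ is free of rank two and lies in $\delta$-grading $0$, and $M(C_\ell) \cong (k[u]/u^\ell)^2$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{projector}. The complex $\Hom(I,P)/X_*$ has a basis consisting of the elements $[j]$ for $j \ge 0$ and $X[0]$, where $X$ is the dot on the unmarked circle. Its only nonzero differential is $d[1] = X[0]$. So $M(I)$ is freely generated by $[0]$ and $[3]$, both of which have $\delta = 0$. Finally, by Lemma~\ref{projector}, $C_\ell \cdot P$ is the cone of $u^\ell$ on $P \cdot P \simeq P$. Since $u$ is injective on $M(I)$, this gives $M(C_\ell) \cong M(I)/u^\ell$.
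\end{proof}

In particular, $M(Y)$ is finitely generated whenever $Y$ is a finite complex. It is then a sum of cyclic modules with homogeneous generators, and the isomorphism types of the summands are unique.

\subsection{Detecting special curves}

We recall what we need from \cite{KWZcurves,KWZmutation}. The algebra $\cB$ has two idempotents $\circ$ and $\bullet$, corresponding to $I$ and $E$. It is generated by a loop $D$ at each idempotent and an arrow $S$ in each direction between them, subject to $DS = SD = 0$. The element $G = S^2 - D$ is central. Bar-Natan's undotted complex of a tangle $T$ is equivalent to a complex $\cD(T)$ over $\cB$. The dotted complex of $T$ is recovered from $\cD(T)$ by sending $S$ to the saddle and $G$ to $2X_*$. This sends $D$ at $\bullet$ to $X_b - X_t$, so \eqref{Cl} is the image of a complex over $\cB$, which we also call $C_\ell$. We apply $M$ to complexes over $\cB$ by way of this functor.

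The cone $\cD_1(T)$ of $G$ on $\cD(T)$ is homotopy equivalent to a direct sum of complexes, one for each component of $\Khr(T;k)$. Since $G$ is nullhomotopic on $\cD_1(T)$, their arrows are labeled only by $D$, $S$, and $S^2$. To read off the complex of a component, lift it to the planar cover of the four-punctured sphere. The lifts of the marked puncture are the vertices of a square grid. Each edge of the grid is thickened to a bigon, and each bigon and each square contains one puncture. The curve has a generator $\circ$ wherever it meets a side of a horizontal bigon, and a generator $\bullet$ wherever it meets a side of a vertical one. Crossing a bigon gives an arrow $D$, crossing a square gives an arrow $S^2$, and cutting off a corner of a square gives an arrow $S$. The direction of an arrow is determined by the side of the curve on which the puncture of that face lies.

\begin{theorem}[Kotelskiy--Watson--Zibrowius \cite{KWZmutation}]\label{classification}
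Every component of $\Khr(T;k)$ is a rational curve $\br_n(p/q)$ or a special curve $\bs_{2\ell}(p/q)$. Braiding the ends of $T$ changes $\Khr(T;k)$ by the corresponding mapping class.
\end{theorem}

A curve of slope $p/q$ lifts to a straight line of that slope, perturbed to miss the punctures. The complex of $\br_n(0)$ has only generators $\bullet$. The complex of $\bs_{2\ell}(0)$ consists of two copies of $C_\ell$, with an arrow $D$ from each generator $\circ$ of the first copy to the corresponding generator of the second. We will not need to know in advance which local systems these curves carry.

\begin{prop}\label{detect}
The module $M(T)$ has a summand $k[u]/u^\ell$ if and only if $\Khr(T;k)$ has a component $\bs_{2\ell}(0)$. In that case $\Cone(G: C_\ell \to C_\ell)$ is a summand of $\cD_1(T)$, up to homotopy equivalence.
\end{prop}
\begin{proof}
A component $\bs_{2\ell}(0)$ with a local system of rank $r$ is the cone of a map $f: C_\ell^{\oplus r} \to C_\ell^{\oplus r}$ of the same bidegree as $G$. Choose a nullhomotopy of $G$ on this cone, and let $g$ be its component from the target of $f$ to the source. Then $g$ is a chain map of bidegree zero, and $gf \simeq G$. The generators of $C_\ell$ lie in distinct homological degrees and all of its arrows are nonzero, so $g$ is an $r \times r$ matrix of scalars. After setting $\bullet$ and $S$ to zero, the differential of $C_\ell$ vanishes and the homotopy becomes an equality $gf = -D$. Hence $g$ is invertible, and the cone of $f$ is a sum of $r$ copies of $\Cone(G: C_\ell \to C_\ell)$. This proves the last statement. By Lemma~\ref{basicmodules}, such a component contributes a nonzero sum of copies of $k[u]/u^\ell$ to $M(\cD_1(T))$.

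Since $G$ becomes zero modulo $X_*$, we have $M(\cD_1(T)) \cong M(T)^{2}$. It remains to show that the other components contribute no torsion. A curve $\br_n(0)$ contributes nothing, since $M(E) = 0$.

A curve of nonzero slope crosses the horizontal bigons always in the same direction. Between two consecutive generators $\circ$, it therefore cuts off either no corners or two corners, one on each side. In the second case the two arrows $S$ point in opposite directions along the curve. Arrows $D$ and $S^2$ join generators of equal $\delta$-grading, so all generators $\circ$ of the curve have the same $\delta$-grading. Filter its complex by homological degree. The first page of the resulting spectral sequence for $M$ is a sum of copies of $M(I)$ in a single $\delta$-grading. There can be no further differentials, so the curve contributes a free module.
\end{proof}

\section{Defining the tangles}

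Let $\Delta$ be the positive half twist on four strands, numbered from left to right.

\begin{defn}
For a Conway tangle $Y$, rotate $Y$ clockwise through a right angle and place it on strands $2$ and $3$ above the braid $\Delta^{2m+1}$. Closing strands $1$ and $2$ on the left gives the Conway tangle $\tau_m(Y)$.
\end{defn}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=0.65cm,y=0.8cm]
\foreach \x in {1,2} \draw (\x,0) -- (\x,2.6);
\foreach \x in {3,4} \draw (\x,-0.8) -- (\x,3.4);
\draw[rounded corners] (1,2.6) -- (1,2.9) -- (0,2.9) -- (0,-0.3) -- (1,-0.3) -- (1,0);
\draw[rounded corners] (2,2.6) -- (2,3.3) -- (-0.7,3.3) -- (-0.7,-0.7) -- (2,-0.7) -- (2,0);
\draw[fill=white] (0.6,0.2) rectangle (4.4,1.1);
\node at (2.5,0.65) {$\Delta^{2m+1}$};
\draw[fill=white] (1.7,1.5) rectangle (3.3,2.4);
\node[rotate=-90] at (2.5,1.95) {$Y$};
\node at (3,3.6) {$*$};
\end{tikzpicture}
\caption{The tangle $\tau_m(Y)$. Its marked end is also the marked end of $Y$.}\label{taufig}
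\end{figure}

This is a planar operation, so it also applies to complexes and respects direct sums and homotopy equivalences.

\begin{lemma}\label{connectivity}
If $Y$ has no closed components and joins its ends as $I$ or $E$ does, then $\tau_m(Y)$ has no closed components and joins its ends as $I$ does.
\end{lemma}
\begin{proof}
The braid joins position $i$ to position $5-i$. The strand entering at the bottom in position $4$ runs through the first closing arc and leaves at the top in position $4$. In both cases, the strand entering in position $3$ runs through both arcs of $Y$ and the second closing arc, and leaves in position $3$. These two strands account for the whole diagram.
\end{proof}

\subsection{The half twist as a bimodule}

Let $\cH$ be the category with objects $I$ and $E$ and dotted cobordisms as morphisms. This is Khovanov's arc algebra on four points \cite{Khovanov}. Arrange the ends of a Conway tangle in a row in the order southeast, southwest, northwest, northeast. A complex $\Phi$ of four-strand tangles can then be placed on top of it, and defines a complex of $\cH$-bimodules $(a,b) \mapsto \Hom(a,\Phi b)$. These bimodules are projective on each side, and stacking corresponds to tensor product \cite{Khovanov}.

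Placing $P$ on strands $3$ and $4$ gives the bimodule
\begin{equation*}
\bP(a,b) = \Hom(a,P \cdot b).
\end{equation*}
Placing the rotated $Y$ on strands $2$ and $3$ gives the bimodule $\Hom(a,Y+b)$.

\begin{lemma}\label{halftwist}
Up to a grading shift, the bimodule of $\Delta$ is quasi-isomorphic to $\Hom(a,\varphi b)$ for a graded functor $\varphi: \cH \to \cH$ fixing both objects. There is an isomorphism $\varphi P \cong P$, equal to the identity on $P_0$, that takes $\varphi(u)$ to $-u$.
\end{lemma}
\begin{proof}
For $b = I$ and $b = E$, the tangle $\Delta b$ is isotopic to $b$. Orienting the four strands alternately is compatible with both choices of $b$, so the grading shift is the same for both. The bimodule of $\Delta$ thus has homology in a single homological degree, and for fixed $b$ this homology is represented by $b$. The Yoneda lemma gives $\varphi$.

Moving a dot through a crossing changes its sign up to homotopy, the homotopy being the reverse saddle (\cite{HeddenNi}; see also \cite[Lemma 4.2]{Ballinger}). Each strand of $\Delta$ passes through three crossings, so on $E$ we have $\varphi(X_t) = -X_b$ and $\varphi(X_b) = -X_t$. For degree reasons, $\varphi$ multiplies the saddles $E \to I$ and $I \to E$ by scalars $\alpha$ and $\beta$. Their composite on $E$ is $X_b + X_t$, so $\alpha\beta = -1$.

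In the differential of $P$, then, $\varphi$ multiplies $S$ by $\alpha$, fixes $X_b - X_t$, and negates $X_b + X_t$. An isomorphism $\varphi P \to P$ is given on $P_j$ by the scalar $c_j$, where $c_0 = 1$, $c_1 = c_2 = \alpha$, and $c_{j+2} = -c_j$ for $j \ge 1$. It takes $\varphi(u)$ to $-u$: on $P_j$ with $j \ge 1$ because $c_{j+2} = -c_j$, and on $P_0$ because $c_2\beta = -1$.
\end{proof}

\subsection{The limit of many twists}

The following theorem holds over $\Z$, so the bound on $m$ in it does not depend on $k$.

\begin{theorem}[Rozansky \cite{Rozansky}; see also Willis \cite{Willis}]\label{rozansky}
There is a complex $R$ of four-strand tangles with no through strands, supported in homological degrees $h \le 0$, whose bimodule is a projective resolution of the diagonal bimodule $\cH$. For each $N$ and all sufficiently large $m$, a grading shift of the complex of $\Delta^{2m}$ is homotopy equivalent to a complex that agrees with $R$ in all degrees $h \ge -N$.
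\end{theorem}

For complexes of bimodules $Q$ and $\Psi$, write $\pair{Q}{\Psi}$ for the homology of their derived tensor product over $\cH \otimes \cH^{\mathrm{op}}$.

\begin{defn}
For a complex $Y$ of Conway tangles, let
\begin{equation*}
\Psi_Y(a,b) = \Hom(a,Y + \varphi b)/X_*, \qquad M_\infty(Y) = \pair{\bP}{\Psi_Y}.
\end{equation*}
The variable $u$ acts on $M_\infty(Y)$ through $\bP$.
\end{defn}

Equivalently, $M_\infty(Y)$ is the Hochschild homology of $\bP \otimes_{\cH} \Psi_Y$. Its Hochschild $0$-chains form the complex
\begin{equation}\label{zerochains}
\bigoplus_{a \in \{I,E\}} \Hom\big(a, P \cdot (Y + \varphi a)\big)/X_*,
\end{equation}
where $X_*$ is still the dot at the marked end of $Y$.

\begin{cor}\label{stable}
Suppose $Y$ is supported in degrees $h \le 0$. Then so is $M_\infty(Y)$. For each $N$ and all $m$ larger than a constant depending only on $N$, a grading shift of $M(\tau_m(Y))$ is isomorphic to $M_\infty(Y)$ in all degrees $h \ge -N$, compatibly with $u$.
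\end{cor}
\begin{proof}
The first statement is clear from the Hochschild complex. The closure of $\tau_m(Y) \cdot P$ is the closure of the four-strand diagram obtained by stacking $P$, the rotated $Y$, $\Delta$, and $\Delta^{2m}$. By Theorem~\ref{rozansky}, we may replace $\Delta^{2m}$ by $R$ in the stated range of degrees. This takes place away from $P$ and from the marked point. Closing up a four-strand tangle with $R$ is the same as tensoring its bimodule with that of $R$ over $\cH \otimes \cH^{\mathrm{op}}$, and this commutes with the quotient by $X_*$. The result now follows from Lemma~\ref{halftwist}.
\end{proof}

\section{Properties of the limit}

Classes in $M_\infty(Y)$ will come from the planar complex
\begin{equation*}
\Theta(Y) = \Hom\big(I, P \cdot (Y + P)\big)/X_*,
\end{equation*}
with $X_*$ at the marked end of $Y$. Let $u_1$ and $u_2$ be the actions of $u$ on the upper and the right-hand copies of $P$, respectively.

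\begin{lemma}\label{mu}
There is a map $\mu: H(\Theta(Y)) \to M_\infty(Y)$, natural in $Y$, with
\begin{equation*}
\mu u_1 = u\mu, \qquad \mu u_2 = -u\mu.
\end{equation*}
On cycles in which both copies of $P$ are in the term $P_0$, it is induced by the inclusion into the summand $a = I$ of \eqref{zerochains}.
\end{lemma}
\begin{proof}
Consider the map of bimodules
\begin{equation}\label{multiplication}
\bP(-,I) \otimes_k \bP(I,-) \longrightarrow \bP \otimes_{\cH} \bP \simeq \bP.
\end{equation}
It sends $1 \otimes 1$ to the class of $1$. By Lemma~\ref{projector}, it takes the action of $u$ on either factor to $u$, up to homotopy. Its source is a bounded above complex of projective bimodules, whose tensor product with $\Psi_Y$ is $\Hom(I,P \cdot (Y + \varphi P))/X_*$. Identifying $\varphi P$ with $P$ as in Lemma~\ref{halftwist} gives $\mu$ and accounts for the sign.
\end{proof}

The kernel of $\mu$ can be controlled once $u$ is inverted. Let $\Pi = \bP[u^{-1}]$ be the colimit of $\bP$ along $u$, and put $B = \Pi(-,I) \otimes_k \Pi(I,-)$. The map \eqref{multiplication} induces a map $B \to \Pi$ in the derived category.

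\begin{prop}\label{injective}
Let $\Psi$ be a complex of bimodules. Suppose that $\pair{B}{\Psi}$ lies in a single $\delta$-grading and that $u \otimes 1 - 1 \otimes u$ acts injectively on it. Then the kernel of $\pair{B}{\Psi} \to \pair{\Pi}{\Psi}$ is the image of $u \otimes 1 - 1 \otimes u$.
\end{prop}
\begin{proof}
By Lemma~\ref{projector}, both inclusions $\Pi \to \Pi \otimes_{\cH} \Pi$ are quasi-isomorphisms. So $Q \mapsto \Pi \otimes_{\cH} Q \otimes_{\cH} \Pi$ is a localization functor on the derived category of bimodules; see \cite{Krause} for the formal properties of such functors. Call the objects in its image local. If $Q$ is local, then $Q(a,b)$ is acyclic unless $a = b = I$, and we write $H(Q)$ for the homology of $Q(I,I)$. Since $B$ is the localization of the projective bimodule at $(I,I)$, maps from $B$ to a local $Q$ correspond to elements of $H(Q)$. In particular, $H(Q)$ is a bimodule over the ring $A = H(\Pi)$, and $H(B) = A \otimes_k A$.

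The complex $\Pi(I,I)$ has one copy of $k[X]/(X^2)$ in each homological degree, with differentials alternately $0$ and $2X$. Writing $K = k[u^{\pm 1}]$, we get $A = K \oplus K\varepsilon$, where $\delta(1) = 0$ and $\delta(\varepsilon) = 1$. The element $u$ is central by Lemma~\ref{projector}. Let $C$ be the cone of $u \otimes 1 - 1 \otimes u$ on $B$, so that $H(C) = A \otimes_K A$.

We construct local bimodules $\Pi = Q_0 \to Q_1 \to \cdots$ such that each $H(Q_r)$ is free as a left $A$-module on one homogeneous element $g_r$ that has $\delta(g_r) = 0$ and commutes with $u$. Take $g_0 = 1$. Given $Q_r$, the element $g_r$ defines a map from a shift of $B$ to $Q_r$. Since $g_r$ commutes with $u$, this extends to a map $C_r \to Q_r$, where $C_r$ is a shift of $C$ by a bidegree with $\delta = 0$. Let $Q_{r+1}$ be its cone. The map $H(C_r) \to H(Q_r)$ is surjective. Its kernel is free as a left $A$-module on an element $1 \otimes \varepsilon - c\varepsilon \otimes 1$ with $c \in K$, which has $\delta = 1$ and commutes with $u$. The module $H(Q_{r+1})$ is this kernel with $\delta$ lowered by one, so the construction continues. Each map $Q_r \to Q_{r+1}$ is zero on homology, so the homotopy colimit of the $Q_r$ is acyclic.

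Suppose $\pair{B}{\Psi}$ lies in $\delta$-grading $\delta_0$. By hypothesis, $\pair{C}{\Psi}$ is the cokernel of $u \otimes 1 - 1 \otimes u$ on $\pair{B}{\Psi}$, so every $\pair{C_r}{\Psi}$ lies in grading $\delta_0$. The maps $\pair{Q_r}{\Psi} \to \pair{Q_{r+1}}{\Psi}$ are therefore injective in all other $\delta$-gradings. Their colimit is zero, so $\pair{Q_1}{\Psi}$ also lies in grading $\delta_0$. The connecting map $\pair{Q_1}{\Psi} \to \pair{C}{\Psi}$ raises $\delta$ by one and must vanish. Thus $\pair{C}{\Psi} \to \pair{\Pi}{\Psi}$ is injective.
\end{proof}

\section{Computations}

We begin with the case $Y = E$, which starts the induction.

\begin{lemma}\label{base}
There is a nonzero class in $M_\infty(E)$ in homological degree $0$ that is killed by $u$.
\end{lemma}
\begin{proof}
Here $\Theta(E) = \Hom(I,P \cdot P)/X_*$. Let $z = \mu[0,0]$. Equation~\eqref{twofactor} and Lemma~\ref{mu} give $uz = -uz$, so $uz = 0$.

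To see that $z \ne 0$, consider the functional on \eqref{zerochains} that reads off the coefficient of the identity cobordism in $\Hom(I,P_0 \cdot I)$. All homogeneous morphisms in $\cH$ other than multiples of identities have negative quantum degree. So this functional vanishes on Hochschild boundaries and on the image of the internal differential. It therefore defines a functional on $M_\infty(E)$, which takes the value $1$ on $z$.
\end{proof}

Now take $Y = P$, and let $u_0$ be the action of $u$ on this copy of $P$. Order the three projectors in $\Theta(P)$ so that $u_0,u_1,u_2$ act on the first, second, and third index of a generator, respectively. Put
\begin{equation*}
\zeta = \mu[0,0,0] \in M_\infty(P).
\end{equation*}

The diagram for $[0,0,0]$ has three circles. Changing any one or any two of the projectors from $I$ to $E$ merges circles, and changing the third splits the remaining circle. When all three indices are positive there are two circles. The marked one contains the top arcs of the first and third projectors and the bottom arc of the second. Let $X$ be the dot on the other circle. Between terms with all indices positive, the differentials of the first and third projectors are multiplication by $X$. The differential $P_j \to P_{j-1}$ of the second is multiplication by $(-1)^{j+1}X$.

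\begin{lemma}\label{relation}
The class $\zeta$ satisfies \eqref{introrelation}.
\end{lemma}
\begin{proof}
Including the Koszul signs,
\begin{align*}
d[1,2,2] &= [0,2,2] + X[1,1,2] - X[1,2,1], \\
d[2,1,2] &= [2,0,2] + X[1,1,2] - X[2,1,1], \\
d[2,2,1] &= [2,2,0] + X[1,2,1] - X[2,1,1].
\end{align*}
The alternating sum of the right-hand sides is $(u_1u_2 - u_0u_2 + u_0u_1)[0,0,0]$. Applying $\mu$ gives $(-u^2 + 2u_0u)\zeta = 0$.
\end{proof}

\begin{lemma}\label{nontorsion}
For every $n \ge 0$, the class $u^n\zeta$ is nonzero.
\end{lemma}
\begin{proof}
We apply Proposition~\ref{injective} to $\Psi = \Psi_P[u_0^{-1}]$. Then $\pair{\Pi}{\Psi}$ is $M_\infty(P)$ with $u$ and $u_0$ inverted, $\pair{B}{\Psi}$ is the homology of $\Theta(P)$ with $u_0,u_1,u_2$ inverted, and the map between them is the localization of $\mu$. By Lemma~\ref{halftwist}, $u \otimes 1 - 1 \otimes u$ acts as $\pm(u_1 + u_2)$.

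Let $L = k[u_0^{\pm1},u_1^{\pm1},u_2^{\pm1}]$, and let $W$ be the vector space with basis the symbols $[j_0,j_1,j_2]$ for $j_0,j_1,j_2 \in \Z$. This is a free $L$-module of rank eight. The localized complex is $W \oplus XW$ with differential $X\Gamma$. Here $\Gamma = \gamma_0 + \gamma_1 + \gamma_2$, and $\gamma_i$ lowers $j_i$ by one with the signs described above. The $\gamma_i$ anticommute, and their squares are $u_0^{-1}$, $-u_1^{-1}$, and $u_2^{-1}$. Hence $\Gamma^2 = f$, where
\begin{equation*}
f = u_0^{-1} - u_1^{-1} + u_2^{-1}.
\end{equation*}
In particular $\Gamma$ is injective, and the homology is $XW/X\Gamma W \cong W/\Gamma W$. All basis elements of $W$ have the same $\delta$-grading, so this homology lies in one $\delta$-grading.

Suppose that $(u_1 + u_2)w = \Gamma w'$. Applying $\Gamma$ gives $(u_1+u_2)\Gamma w = fw'$. Since $f$ and $u_1 + u_2$ are coprime, $w' = (u_1+u_2)w''$ for some $w''$, and then $w = \Gamma w''$. So $u_1 + u_2$ acts injectively on $W/\Gamma W$, and the hypotheses of Proposition~\ref{injective} hold.

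We have $u_0u_1u_2[0,0,0] = X[2,2,2]$. If $\zeta$ vanished after inverting $u$, the proposition would give $[2,2,2] \in \Gamma W + (u_1+u_2)W$, and therefore
\begin{equation*}
\Gamma[2,2,2] = [1,2,2] - [2,1,2] + [2,2,1] \in (f,u_1+u_2)W.
\end{equation*}
The three symbols in the middle are part of an $L$-basis of $W$, so $(f,u_1+u_2)$ would be the unit ideal. But both of its generators vanish at $(u_0,u_1,u_2) = (1,2,-2)$, and these coordinates are nonzero because $\operatorname{char} k \ne 2$.
\end{proof}

\begin{prop}\label{step}
For $\ell \ge 1$, there is a class $z \in M_\infty(C_\ell)$ in homological degree $0$ with $u^{\ell+1}z = 0$ and $u^\ell z \ne 0$.
\end{prop}
\begin{proof}
Since $C_\ell$ is equivalent to the cone of $u^\ell$ on $P$, there is an exact sequence
\begin{equation*}
M_\infty(P) \xrightarrow{\;u_0^\ell\;} M_\infty(P) \longrightarrow M_\infty(C_\ell).
\end{equation*}
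Let $z$ be the image of $\zeta$. By Lemma~\ref{relation}, $u^{\ell+1}\zeta = 2^\ell u_0^\ell u\zeta$, so $u^{\ell+1}z = 0$.

Suppose that $u^\ell z = 0$. Then $u^\ell\zeta = u_0^\ell\zeta'$ for some $\zeta'$ in the same bidegree as $\zeta$. In homological degree $0$, the Hochschild complex is
\begin{equation*}
\Hom(I,I+I)/X_* \;\oplus\; \Hom(E,I+E)/X_*.
\end{equation*}
The class $\zeta$ is represented by the birth of the circle in $I + I$. This has quantum degree $1$, and it spans that degree in the displayed space. So $u^\ell\zeta = c\,u_0^\ell\zeta$ for some $c \in k$.

Let $\lambda$ be the functional on \eqref{zerochains} that reads off the coefficient of the identity cobordism in
\begin{equation*}
\Hom\big(I,P_0 \cdot (P_{2\ell} + I)\big) = \Hom(I,I).
\end{equation*}
Every differential into this summand is composition with a saddle or a combination of dots. So, as in Lemma~\ref{base}, $\lambda$ defines a functional on $M_\infty(P)$. The class $u_0^\ell\zeta$ is represented in this summand by a birth followed by a cancelling saddle, so $\lambda(u_0^\ell\zeta) = 1$. The class $u^\ell\zeta$ is represented in a different summand, so $\lambda(u^\ell\zeta) = 0$. Hence $c = 0$ and $u^\ell\zeta = 0$, which contradicts Lemma~\ref{nontorsion}.
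\end{proof}

\begin{cor}\label{summands}
For $m$ sufficiently large, $M(\tau_m(E))$ has a summand $k[u]/u$. For $m$ sufficiently large in terms of $\ell$, $M(\tau_m(C_\ell))$ has a summand $k[u]/u^{\ell+1}$. Neither bound on $m$ depends on $k$.
\end{cor}
\begin{proof}
Let $r = 1$ in the first case and $r = \ell+1$ in the second. Apply Corollary~\ref{stable} with $N =2r$. By Lemma~\ref{base} or Proposition~\ref{step}, the module has an element $z$ in its highest homological degree with $u^rz = 0$ and $u^{r-1}z \ne 0$. Decompose the module into cyclic summands with homogeneous generators. Since $u$ lowers homological degree, $z$ is a $k$-linear combination of these generators. Every generator that appears in it is killed by $u^r$, and at least one is not killed by $u^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{raise}]
By Proposition~\ref{detect}, the cone of $2X_*$ on the complex of $T$ has the cone of $2X_*$ on $C_\ell$ as a summand, up to homotopy equivalence. Apply $\tau_m$ and then $M$. Since $\tau_m$ preserves the marked end, both cones become direct sums modulo $X_*$. Thus $M(\tau_m(C_\ell))^2$ is a summand of $M(\tau_m(T))^2$. By Corollary~\ref{summands} and the uniqueness of cyclic decompositions, $M(\tau_m(T))$ has a summand $k[u]/u^{\ell+1}$ once $m$ is large in terms of $\ell$. Proposition~\ref{detect} then gives a component $\bs_{2\ell+2}(0)$.
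\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T_1 = \tau_m(E)$ with $m$ as in the first part of Corollary~\ref{summands}, and define $T_{\ell+1} = \tau_{m(\ell)}(T_\ell)$. These tangles do not depend on $k$, and by Lemma~\ref{connectivity} they have no closed components. Proposition~\ref{detect} shows that $\Khr(T_1;k)$ contains $\bs_2(0)$, so by Theorem~\ref{raise}, $\Khr(T_\ell;k)$ contains $\bs_{2\ell}(0)$ for every $\ell$. Braiding the ends of a tangle acts transitively on slopes and creates no closed components, so the second part of Theorem~\ref{classification} gives all other slopes.
\end{proof}

\end{document}
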